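\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}

\title{On the dimension of the space of tropical matrices of given rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $n\times n$-matrices of tropical rank at most $r$ form a polyhedral fan.
We show that its dimension is $O(n^{2-1/\lceil r/2\rceil})$ for $r\ge 3$.
This order is attained for $r=3,4,5,6$, and for every $r$ if the
K\H{o}v\'ari--S\'os--Tur\'an bound in Zarankiewicz's problem is tight.
For rectangular matrices we find the order of the dimension in all formats
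when $r\le 5$, and in all sufficiently wide formats for every $r$.
We also estimate the complex Kapranov rank of finite projective geometries,
answering a question of Kim and Roush.
\end{abstract}

\maketitle

\section{Introduction}

How many parameters does a matrix of rank $r$ have? Over a field, the
$d\times n$-matrices of rank at most $r\le\min(d,n)$ form a variety of
dimension $r(d+n-r)$. We study the same question over the min-plus semiring,
where Develin, Santos and Sturmfels \cite{DSS} distinguished three notions of
rank.

\begin{defn}
A real square matrix $(m_{ij})$ is \emph{tropically non-singular} if only one
permutation $\sigma$ minimizes $\sum_i m_{i\sigma(i)}$. The \emph{tropical
rank} of $M\in\RR^{d\times n}$ is the maximal size of a non-singular submatrix.
Its \emph{Kapranov rank} is the least rank of a matrix of power series, with
complex coefficients and real exponents, whose entries have orders $m_{ij}$.
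Its \emph{Barvinok rank} is the least inner dimension of a min-plus
factorization of $M$.
\end{defn}

These three numbers are listed in weakly increasing order. For the Kapranov
rank the classical parameter count remains valid, by the theorem of Bieri and
Groves \cite[\S 3]{DSS}. It is therefore also an upper bound for the Barvinok
rank. The case that remains is
\[
T^r_{d,n}\quad:=\quad\bigl\{\,M\in\RR^{d\times n}\;:\;
\hbox{tropical rank}\,(M)\le r\,\bigr\}.
\]
This polyhedral fan is the tropical prevariety of the
$(r+1)\times(r+1)$-minors. By \cite[Theorem 4.2]{DSS}, it parametrizes the
configurations of $n$ points in tropical projective $(d-1)$-space whose convex
hull has dimension less than $r$.

For $r\le2$ the fan has the classical dimension \cite[\S 6]{DSS}, but for
larger $r$ it need not. Kim and Roush \cite{KR} found cones of dimension about
$n^{3/2}$ in $T^3_{n,n}$, and Zwick \cite{Z} showed that the classical dimension
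is exceeded whenever the minors fail to be a tropical basis. Our main result
bounds the excess.

\begin{thm}\label{thm:main}
For every $r\ge3$ there is a constant $c_r$ such that
\[
\dim T^r_{d,n}\quad\le\quad c_r\,\bigl(d\,n^{1-1/a}+n\,d^{1-1/b}\bigr)
\]
for all $d$ and $n$ and all positive integers $a,b$ with $a+b=r$.
\end{thm}

The right hand side is familiar from extremal graph theory. The
\emph{Zarankiewicz number} $z(d,n;a,b)$ is the largest number of ones in a
zero-one matrix of format $d\times n$ that has no all-ones submatrix with $a$
rows and $b$ columns. The two summands above are the main terms in the bounds
of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} for $z(d,n;a,b+1)$ and
$z(d,n;a+1,b)$. The construction of Kim and Roush extends to show that both of
these numbers are lower bounds for $\dim T^r_{d,n}$. This leads to the following
two results, in which all implied constants depend only on $r$.

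\begin{thm}\label{thm:square}
As $n\to\infty$ we have
\[
\dim T^3_{n,n}=(1+o(1))\,n^{3/2},\qquad \dim T^4_{n,n}=\Theta(n^{3/2}),
\]
\[
\dim T^5_{n,n}=\Theta(n^{5/3}),\qquad \dim T^6_{n,n}=\Theta(n^{5/3}).
\]
For any $r\ge3$ and $s=\lceil r/2\rceil$ we have
$\,z(n,n;s,s)\le\dim T^r_{n,n}=O(n^{2-1/s})$.
\end{thm}

\begin{thm}\label{thm:wide}
Let $r\ge3$ and $d\le n$. If $n\ge d^{(r-2)/2}$, which is automatic for
$r\le4$, then
\[
\dim T^r_{d,n}\quad=\quad
\Theta\bigl(n+\min\{\,n\,d^{1/2},\;d\,n^{1-1/(r-1)}\,\}\bigr).
\]
If $r=5$ and $n\le d^{3/2}$, then $\dim T^5_{d,n}=\Theta(d\,n^{2/3})$.
\end{thm}

We do not determine the order of $\dim T^r_{n,n}$ for $r\ge7$. Our upper bound
is sharp there if $z(n,n;s,s)$ has order $n^{2-1/s}$, a long-standing conjecture
which is open for $s\ge4$.

The lower bounds are short, and we give them in Section 2. They use matrices
that vanish outside a sparse set of positions. The difficulty in Theorem
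\ref{thm:main} is that a general point of $T^r_{d,n}$ has no such form. In
Section 3 we attach to each row of an arbitrary matrix a partition of the
columns, which records the parameters that the row introduces. Tropical linear
dependence forbids a certain configuration of these partitions. In Section 4 we
turn this into a Tur\'an problem and solve it. Section 5 gives the leading
constant in rank three.

The cones of Kim and Roush are built from finite projective planes, and their
generic points have large Kapranov rank because the cones have large dimension.
Kim and Roush asked at the end of \cite{KR} whether the Kapranov rank also tends
to infinity for the zero-one incidence matrices themselves, where counting
dimensions says nothing. Section 6 answers this for projective geometries of
every dimension.

\begin{thm}\label{thm:pg}
Let $r\ge3$ and $q=p^e$ with $p$ prime. The Kapranov rank $\kappa$ of the
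point-hyperplane incidence matrix of $\PG(r-1,q)$ satisfies
\[
q^{(r-2)/2}\quad<\quad\kappa\quad\le\quad 2r^2e\,q^{(r-2)/2}.
\]
In particular, the plane over $\FF_p$ has Kapranov rank $\Theta(\sqrt p)$.
\end{thm}

The last section discusses earlier work and lists some open questions.

\section{Matrices constructed from graphs}

The case $a=b=2$ of the following statement is \cite[Proposition 2]{KR}.

\begin{prop}\label{prop:lower}
If $a+b\le r+1$, then $\,\dim T^r_{d,n}\ge z(d,n;a,b)$.
\end{prop}

\begin{proof}
Take a zero-one matrix with no all-ones $a\times b$-submatrix, and replace its
ones by arbitrary positive numbers. It suffices to show that the result has
tropical rank less than $a+b$.

Suppose it has a non-singular submatrix of size at least $a+b$, arranged so that
the optimal permutation is the identity. For $i\ne j$, draw an arc from $i$ to
$j$ if the entry in position $(i,j)$ is zero. A directed cycle would give a
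second permutation whose weight is at most that of the identity. So the digraph
is acyclic, and after reordering rows and columns simultaneously, all entries
above the diagonal are positive. The first $a$ rows and the last $b$ columns
then meet in positive entries only, a contradiction.
\end{proof}

\begin{ex}\label{ex:fano}\rm
The Fano plane has $21$ incidences, so it gives a $21$-dimensional cone in
$T^3_{7,7}$. Adding constants to rows and columns contributes $13$ further
dimensions. The total of $34$ exceeds the classical value $33$.
\end{ex}

We need three estimates for Zarankiewicz numbers. The first two are due to
K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} and to Brown \cite{Br}:
\begin{equation}\label{eq:known}
z(n,n;2,2)=(1+o(1))\,n^{3/2},\qquad z(n,n;3,3)=\Theta(n^{5/3}).
\end{equation}
The third comes from a standard construction with polynomials.

\begin{lem}\label{lem:poly}
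Let $r\ge3$ and $m=\max\{d^{1/2},n^{1/(r-1)}\}$. Then
$\,\dim T^r_{d,n}\ge\max\{n,\,nd/(4m)\}$.
\end{lem}

\begin{proof}
The matrices of tropical rank one already give dimension at least $n$. Choose a
prime $q$ with $m\le q\le2m$. If $q>d$, then $nd/(4m)\le n$ and we are done.
Otherwise choose $X\subseteq\FF_q$ with $|X|=\lfloor d/q\rfloor$, which is
possible because $q^2\ge d$. Also choose $n$ distinct polynomials over $\FF_q$
of degree at most $r-2$, which is possible because $q^{r-1}\ge n$. The graph of
each polynomial contains $|X|$ of the at most $d$ points of $X\times\FF_q$, and
two graphs share at most $r-2$ points. Hence
$z(d,n;r-1,2)\ge n|X|\ge nd/(4m)$, and Proposition \ref{prop:lower} applies.
\end{proof}

\section{The partitions of a matrix}

The set $T^r_{d,n}$ is a finite union of rational polyhedral cones. A rational
cone of dimension $N$ contains a point with $N$ coordinates that are linearly
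independent over $\QQ$. To bound $\dim T^r_{d,n}$ it is therefore enough to
bound the dimension of the $\QQ$-span of the entries of a single matrix.
Throughout Sections 3--5 we fix $M=(m_{ij})\in T^r_{d,n}$.

\begin{defn}
Let $V_0=\{0\}$, and let $V_i\subset\RR$ be the $\QQ$-span of the entries in the
first $i$ rows of $M$. The \emph{partition of row $i$} is the partition $\cP_i$
of the columns in which $j$ and $j'$ lie in the same block if and only if
$\,m_{ij}-m_{ij'}\in V_{i-1}$.
\end{defn}

The space $V_i$ is spanned by $V_{i-1}$ and one entry of row $i$ from each block.
Writing $|\cP_i|$ for the number of blocks, we get
\begin{equation}\label{eq:blocks}
\dim_\QQ V_d\quad\le\quad|\cP_1|+|\cP_2|+\cdots+|\cP_d|.
\end{equation}
For instance, put rationally independent weights on the $21$ incidences in
Example \ref{ex:fano}. Then each $\cP_i$ has three singletons and one block of
size four.

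The hypothesis on the rank enters only through the corank one theorem of
Develin, Santos and Sturmfels, which we state in transposed form. See
\cite[Theorem 5.5 and the proof of Lemma 5.6]{DSS}, or \cite{AGG} for another
proof.

\begin{thm}\label{thm:corank}
If $M$ has tropical rank at most $r$ and $C$ is a set of $r+1$ columns, then
there is a vector $\mu\in\RR^C$ such that, for every row $i$, the minimum of
$m_{ij}+\mu_j$ over $j\in C$ is attained at least twice.
\end{thm}

Fix such a set $C$ and such a vector $\mu$. For $0\le i\le d$, let $\Pi_i$ be the
partition of $C$ in which $j$ and $j'$ lie in the same block if and only if
$\mu_j-\mu_{j'}\in V_i$. These partitions become coarser as $i$ grows. We say
that row $i$ \emph{crosses} a partition $\Pi$ of $C$ if no two columns of $C$
lie both in a common block of $\Pi$ and in a common block of $\cP_i$.

\begin{lem}\label{lem:merge}
The partition $\Pi_1$ has at most $r$ blocks. If row $i$ crosses $\Pi_{i-1}$,
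then $\Pi_i$ has fewer blocks than $\Pi_{i-1}$.
\end{lem}

\begin{proof}
For each $i$ there are distinct $j,j'\in C$ with
\[
\mu_j-\mu_{j'}\quad=\quad m_{ij'}-m_{ij}\quad\in\quad V_i.
\]
So $j$ and $j'$ share a block of $\Pi_i$, which proves the first claim. If they
also share a block of $\Pi_{i-1}$, then the displayed number lies in $V_{i-1}$,
and they share a block of $\cP_i$. This is impossible when row $i$ crosses
$\Pi_{i-1}$.
\end{proof}

The number of blocks can drop at most $r$ times. The next lemma divides these
$r$ steps between earlier and later rows, and this is the source of the
condition $a+b=r$. Call a column $j\in C$ \emph{isolated} in row $i$ if its block
in $\cP_i$ contains no other column of $C$.

\begin{lem}\label{lem:forbidden}
Let $a+b=r$ with $a,b\ge1$. Suppose that all columns of $C$ are isolated in each
of the rows $i_1<\cdots<i_a$. Then there is a set $S\subset C$ of $b$ columns
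such that at most $b$ rows $i<i_1$ have all columns of $S$ isolated.
\end{lem}

\begin{proof}
Each of the rows $i_1,\dots,i_a$ crosses every partition of $C$. By Lemma
\ref{lem:merge}, the partition $\Pi_{i_1-1}$ has at least $a+1$ blocks. Let $R$
consist of $a+1$ columns from different blocks, and put $S=C\setminus R$.

Let $i<i_1$ be a row in which all columns of $S$ are isolated. Two columns of $C$
in a common block of $\cP_i$ must both belong to $R$. They lie in different
blocks of $\Pi_{i_1-1}$, and hence of its refinement $\Pi_{i-1}$. So row $i$
crosses $\Pi_{i-1}$, and the number of blocks drops at step $i$. Before step
$i_1$ this can happen at most $(r+1)-(a+1)=b$ times.
\end{proof}

\section{The upper bound}

We first count edges in graphs that satisfy the conclusion of Lemma
\ref{lem:forbidden}. The argument is an ordered variant of the dependent random
choice method of \cite{AKS,Fu}.

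\begin{lem}\label{lem:turan}
Let $a+b=r$ with $a,b\ge1$, and let $G$ be a bipartite graph on $d$ linearly
ordered rows and $m$ columns. Assume that, whenever $a$ distinct rows are all
adjacent to every column of a set $C$ of size $r+1$, some $b$-subset of $C$ has
at most $b$ common neighbors that precede all of these $a$ rows. Then $G$ has
$\,O(d\,m^{1-1/a}+m\,d^{1-1/b})$ edges.
\end{lem}

\begin{proof}
We may assume that $G$ has an edge. Let $h_{\alpha,\beta}$ count the pairs
consisting of a sequence of $\alpha$ rows and a sequence of $\beta$ columns, with
repetitions allowed, such that each of the rows is adjacent to each of the
columns. We claim that
\begin{equation}\label{eq:hom}
h_{a,b}\quad=\quad O(h_{a-1,b}+h_{a,b-1}).
\end{equation}
For a sequence $I$ of $a$ rows, let $U(I)$ be its set of common neighbors, so that
$h_{a,b}=\sum_I|U(I)|^b$. The sequences with a repeated row contribute at most
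$\binom a2h_{a-1,b}$ to this sum. Those with $|U(I)|\le r$ contribute at most
$r\,h_{a,b-1}$.

Let $I$ be any other sequence. Call a $b$-subset of $U(I)$ \emph{new} for $I$ if
it has at most $b$ common neighbors before $\min I$. By hypothesis, each
$(r+1)$-subset of $U(I)$ contains a new set. By averaging, the number of new sets
is at least
\[
\binom{|U(I)|}{b}\Big/\binom{r+1}{b}\quad\ge\quad\frac{|U(I)|^b}{(r+1)^b}.
\]
On the other hand, if $S$ is new for $I$, then $\min I$ is one of the first $b+1$
common neighbors of $S$. Given $S$ and the other $a-1$ terms of $I$, there are
thus at most $b+1$ choices for $\min I$ and $a$ choices for its position. So there
are at most $a(b+1)h_{a-1,b}$ pairs $(I,S)$ with $S$ new for $I$. This proves
(\ref{eq:hom}).

H\"older's inequality gives
\[
h_{a-1,b}\le m^{b/a}\,h_{a,b}^{1-1/a}\qquad\hbox{and}\qquad
h_{a,b-1}\le d^{a/b}\,h_{a,b}^{1-1/b}.
\]
Together with (\ref{eq:hom}), this shows that $h_{a,b}=O(m^b)$ or
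$h_{a,b}=O(d^a)$. If $G$ has $\gamma dm$ edges, then two applications of
convexity give $h_{a,b}\ge\gamma^{ab}d^am^b$. Hence $\gamma=O(d^{-1/b})$ or
$\gamma=O(m^{-1/a})$.
\end{proof}

Lemmas \ref{lem:forbidden} and \ref{lem:turan} bound the number of singleton
blocks. Larger blocks can be made into singletons by sampling columns.

\begin{prop}\label{prop:dyadic}
For $k\ge1$, let $N_k$ be the number of pairs $(i,B)$ with $B\in\cP_i$ and
$2^{k-1}\le|B|<2^k$. If $a+b=r$ with $a,b\ge1$, then
\[
N_k\quad=\quad O\bigl(d\,(2^{-k}n)^{1-1/a}+2^{-k}n\,d^{1-1/b}\bigr).
\]
\end{prop}

\begin{proof}
Let $J$ contain each column independently with probability $\theta=2^{-k}$. Join
row $i$ to $j\in J$ if the block of $j$ in $\cP_i$ contains no other element of
$J$. In that case $j$ is isolated in row $i$ for every $C\subseteq J$ containing
$j$. By Lemma \ref{lem:forbidden}, this graph satisfies the hypothesis of Lemma
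\ref{lem:turan} with $m=|J|$. The bound in that lemma is concave in $m$, so the
expected number of edges is
$O(d(\theta n)^{1-1/a}+\theta n\,d^{1-1/b})$.

A pair $(i,B)$ counted by $N_k$ yields an edge when $|B\cap J|=1$. This has
probability
\[
|B|\,\theta\,(1-\theta)^{|B|-1}\quad\ge\quad\tfrac12(1-\theta)^{1/\theta}
\quad\ge\quad\tfrac18.
\]
Different pairs yield different edges, so the expected number of edges is at
least $N_k/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Transposition preserves tropical rank, and the asserted bound is unchanged when
$(d,a)$ and $(n,b)$ are exchanged. Since $r\ge3$, we may assume $a\ge2$. Both
terms in Proposition \ref{prop:dyadic} then decrease geometrically in $k$. We sum
over $k$ and apply (\ref{eq:blocks}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wide}]
The choice $(a,b)=(r-1,1)$ in Theorem \ref{thm:main} gives the bound
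$O(n+dn^{1-1/(r-1)})$. The choice $(a,b)=(r-2,2)$ gives $O(nd^{1/2})$ when
$n\ge d^{(r-2)/2}$. Lemma \ref{lem:poly} supplies the matching lower bound. If
$r=5$ and $n\le d^{3/2}$, then $(a,b)=(3,2)$ gives $O(dn^{2/3})$. Keeping the $d$
fullest rows of an extremal matrix shows $z(d,n;3,3)\ge(d/n)\,z(n,n;3,3)$, so the
lower bound follows from (\ref{eq:known}) and Proposition \ref{prop:lower}.
\end{proof}

For square matrices we take $a=\lceil r/2\rceil$ and $b=\lfloor r/2\rfloor$.
With Proposition \ref{prop:lower} and (\ref{eq:known}), this proves all of Theorem
\ref{thm:square} except for the constant in the upper bound for $r=3$.

\section{Matrices of rank three}

The next result completes the proof of Theorem \ref{thm:square}. It shows that
the cones coming from projective planes have asymptotically the largest possible
dimension.

\begin{thm}\label{thm:three}
We have $\,\dim T^3_{n,n}\le n^{3/2}+O(n^{4/3})$.
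\end{thm}

Let $r=3$ and $d=n$, and let $K$ be a power of two with $n^{1/3}\le K<2n^{1/3}$.
Call a block \emph{small} if it has fewer than $K$ elements. For each $i\ge2$
choose a set $E_i$ with one column from each small block of $\cP_i$. If a column
$j$ belongs to some $E_i$, let $f(j)$ be the first such $i$. Put
\[
F_i\quad=\quad\{\,j\in E_i\;:\;f(j)<i\,\}.
\]
The total number of small blocks is at most $2n+\sum_i|F_i|$.

We show that the sets $F_i$ behave almost like the lines of a plane, in that few
pairs in $F_i$ have been covered before. Let $\Gamma_i$ be the graph on $F_i$ in
which two columns $u,v$ are adjacent if $\{u,v\}\subseteq F_h$ for some $h<i$. For
each edge we fix one such row $h=h(uv)$.

\begin{lem}\label{lem:sparse}
The graph $\Gamma_i$ has at most $24K|F_i|$ edges.
\end{lem}

\begin{proof}
Otherwise $\Gamma_i$ has a non-empty subgraph of minimum degree at least $24K$.
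Let $x_1,x_2,x_3,x_4$ be a stationary random walk on this subgraph. The walk is a
reversible Markov chain. So, given one of its terms or two consecutive terms, any
other term takes each value with probability at most $1/(24K)$. Consider the
following events.
\begin{itemize}
\item For $l\ne k$, the column $x_l$ lies in the block of $x_k$ in row $f(x_k)$.
There are $12$ such events, each of probability less than $1/24$.
\item For $l\notin\{k,k+1\}$, the column $x_l$ lies in the block of $x_k$ or of
$x_{k+1}$ in row $h(x_kx_{k+1})$. There are $6$ such events, each of probability
less than $1/12$.
\end{itemize}
Some walk avoids all of them. It is a path on a set $C$ of four distinct columns.
Each $x\in C$ is isolated in row $f(x)$. The two ends of an edge $uv$ of the path
represent different blocks in row $h(uv)$, so both are isolated in that row.

Now consider the partitions $\Pi_0,\Pi_1,\dots$ of $C$, and apply Lemma
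\ref{lem:merge}. Since $C\subseteq E_i$, row $i$ crosses every partition of $C$,
and so $\Pi_{i-1}$ has at least two blocks. Let $u,v$ be two columns in a common
block of $\Pi_1$, and put $t=\min(f(u),f(v))$. Then $2\le t<i$. If $\Pi_{t-1}$ has
three blocks, then $\{u,v\}$ is its only non-singleton block, and row $t$ crosses
it. Hence $\Pi_t$ has at most two blocks in any case. It follows that
\[
\Pi_t=\Pi_{t+1}=\cdots=\Pi_{i-1}=:\Pi
\]
has exactly two blocks.

If both blocks have size two, choose an edge of the path that joins them. If one
block has size three, choose an edge inside it; any three vertices of our path
contain an edge. In both cases the chosen edge contains $u$ or $v$, and the two
columns outside it lie in different blocks of $\Pi$. Let $h$ be the row attached
to this edge. Then $t<h<i$ by the definition of $F_h$, and row $h$ crosses
$\Pi=\Pi_{h-1}$. Thus $\Pi_h\ne\Pi$, a contradiction.
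\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
A given pair of columns is a non-adjacent pair of vertices of $\Gamma_i$ for at
most one $i$. Lemma \ref{lem:sparse} gives
\[
\sum_i\left(\binom{|F_i|}{2}-24K|F_i|\right)\quad\le\quad\binom n2.
\]
By the Cauchy--Schwarz inequality, $\phi=\sum_i|F_i|$ satisfies
$\phi^2/n\le n^2+(48K+1)\phi$. Hence $\phi\le n^{3/2}+(48K+1)n$, and there are at
most $n^{3/2}+O(n^{4/3})$ small blocks. By Proposition \ref{prop:dyadic} with
$(a,b)=(2,1)$, the number of other blocks is $O(n^{3/2}K^{-1/2}+n)=O(n^{4/3})$.
Now apply (\ref{eq:blocks}).
\end{proof}

\section{The Kapranov rank of a projective geometry}

In this section $M$ has rows indexed by the points $x$ and columns indexed by the
hyperplanes $H$ of $\PG(r-1,q)$, with $m_{xH}=1$ if $x\in H$ and $m_{xH}=0$
otherwise. This is the cocircuit matrix of the geometry in the sense of
\cite[\S 7]{DSS}, so its tropical rank is $r$. We say that a complex matrix $Z$
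\emph{fits} $M$ if its zero entries are exactly those with $x\in H$. The following
observation is from \cite[Proposition 1]{KR}.

\begin{lem}\label{lem:fit}
The Kapranov rank $\kappa$ of $M$ is the least rank of a matrix that fits $M$.
\end{lem}

\begin{proof}
If a power series matrix has orders $m_{xH}$, then its matrix of constant terms
fits $M$ and has no larger rank. Conversely, let $Z=UW$ be a rank factorization of
a matrix that fits $M$. No row of $U$ is zero, so $UW'$ has no zero entry for a
generic $W'$. The entries of $U(W+tW')$ then have orders $m_{xH}$.
\end{proof}

For the upper bound we split the incidence equation into two halves, each of
which has small rank after a character is applied.

\begin{prop}\label{prop:pgupper}
If $q=p^e$, then $\kappa\le2r^2e\,q^{(r-2)/2}$.
\end{prop}

\begin{proof}
Represent each point by a vector $x\in\FF_q^r$ whose first non-zero coordinate
$x_\alpha$ equals $1$. Represent each hyperplane by a vector $y$ whose last
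non-zero coordinate $y_\beta$ equals $1$. This divides $M$ into submatrices indexed
by $(\alpha,\beta)$. We fit them separately and add the ranks. If $\alpha>\beta$
then $x\cdot y=0$, and if $\alpha=\beta$ then $x\cdot y=1$. These submatrices
contribute at most $r$ in total.

If $\alpha<\beta$, then $x\cdot y=x_\beta+y_\alpha+\bar x\cdot\bar y$, where the bar
denotes the coordinates strictly between $\alpha$ and $\beta$. The vector $\bar x$
ranges over a group $\FF_p^k$ with $k\le e(r-2)$. This group is a sumset $A+B$ with
$|A|,|B|\le2p^{k/2}$. Indeed, we can divide the coordinates evenly, and if one is
left over we use
$\FF_p=\{0,1,\dots,\ell-1\}+\{0,\ell,\dots,(\ell-1)\ell\}$ with
$\ell=\lceil\sqrt p\,\rceil$. For each point fix a decomposition $\bar x=x'+x''$
with $x'\in A$ and $x''\in B$. Given an additive character $\chi$ of $\FF_q$, put
\[
Z_\chi(x,y)\quad=\quad\chi(x_\beta)\,\chi(x'\cdot\bar y)\;-\;
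\chi(-y_\alpha-x''\cdot\bar y).
\]
This matrix has rank at most $|A|+|B|\le4q^{(r-2)/2}$, and $Z_\chi(x,y)=0$ if and
only if $\chi(x\cdot y)=1$. There are $e$ characters with trivial common kernel. A
generic linear combination of their matrices $Z_\chi$ vanishes exactly where
$x\cdot y=0$. Altogether $\kappa\le r+4\binom r2e\,q^{(r-2)/2}$, which implies the
claim.
\end{proof}

The lower bound follows Forster's method \cite{Fo}. It rests on a rescaling lemma
due to Barthe \cite{Ba} and Forster. We include a proof of the version that we
need.

\begin{lem}\label{lem:forster}
Let $v_1,\dots,v_m$ be non-zero vectors in $\CC^k$ such that each subspace of
dimension $l$ contains at most $lm/k$ of them. For every $\varepsilon>0$ there is
an invertible matrix $A$ such that the unit vectors $u_i=Av_i/\|Av_i\|$ satisfy
$\,\sum_i|\langle u_i,w\rangle|^2\ge m/k-\varepsilon\,$ for all unit vectors $w$.
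\end{lem}

\begin{proof}
By Edmonds' description of the base polytope of a matroid \cite{Ed}, the
hypothesis says that $(k/m,\dots,k/m)$ is a convex combination of indicator vectors
of bases chosen among the $v_i$. Hadamard's inequality, applied to each of these
bases, shows that
\[
\Phi(A)\quad=\quad\sum_i\log\|Av_i\|^2-\frac mk\log|\det A|^2
\]
is bounded below. Let $\delta>0$, and choose $A$ with $\Phi(A)$ within $\delta^2$
of the infimum. Compose $A$ with the map that multiplies $w$ by $\sqrt{1+\delta}$
and fixes $w^\perp$. Comparing the two values of $\Phi$ gives
\[
-\delta^2\quad\le\quad\sum_i\log\bigl(1+\delta|\langle u_i,w\rangle|^2\bigr)
-\frac mk\log(1+\delta).
\]
Hence $\sum_i|\langle u_i,w\rangle|^2\ge\frac mk\cdot\frac{\log(1+\delta)}{\delta}-\delta$.
This tends to $m/k$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pg}]
Only the lower bound remains. Let $N$ be the number of points and $D$ the number of
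points on a hyperplane. Then $N=qD+1$ and $D\ge q^{r-2}+1$. If $J$ is the all-ones
matrix, then $MM^T=q^{r-2}I+(D-q^{r-2})J$. So $\frac DNJ-M$ has operator norm
$q^{(r-2)/2}$.

By Lemma \ref{lem:fit} there are non-zero vectors $v_x\in\CC^\kappa$ and linear
forms $\lambda_H$ such that $\lambda_H(v_x)=0$ if and only if $x\in H$. Choose a
non-zero subspace $L$ that maximizes $m/k$, where $k=\dim L$ and $m$ is the size of
$X=\{x:v_x\in L\}$. Then $m/k\ge N/\kappa$. Lemma \ref{lem:forster} applies to the
vectors $v_x\in L$ and produces unit vectors $u_x$.

Fix $x_0\in X$, and let $Y$ be the set of the $q^{r-1}$ hyperplanes that miss
$x_0$. For $H\in Y$ the form $\lambda_H$ is non-zero on $L$. So there is a unit
vector $w_H\in L$ orthogonal to all $u_x$ with $x\in X\cap H$. The number
$|\langle u_x,w_H\rangle|^2$ is the inner product of the unit vectors
$u_x\otimes\overline{u_x}$ and $w_H\otimes\overline{w_H}$. Applying the operator
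norm bound in each coordinate, and then the Cauchy--Schwarz inequality, we find
\[
\frac DN\Bigl(\frac mk-\varepsilon\Bigr)q^{r-1}\;\le\;
\sum_{x\in X,\,H\in Y}\Bigl(\frac DN-m_{xH}\Bigr)|\langle u_x,w_H\rangle|^2
\;\le\;q^{(r-2)/2}\sqrt{m\,q^{r-1}}.
\]
Letting $\varepsilon\to0$ and squaring gives $qD^2m\le N^2k^2$. Since
$m/k^2\ge N/\kappa^2$, we conclude that
\[
\kappa^2\quad\ge\quad\frac{qD^2}{qD+1}\quad>\quad D-1\quad\ge\quad q^{r-2}.\qedhere
\]
\end{proof}

\section{Related work and open questions}

The fan $T^r_{d,n}$ was introduced in \cite[\S 4]{DSS}. Chan, Jensen and Rubei
\cite{CJR} computed $T^3_{5,5}$, which is pure of dimension $21$. Shitov \cite{Sh1}
determined when the minors form a tropical basis, that is, when $T^r_{d,n}$
coincides with the set of matrices of Kapranov rank at most $r$. Together with
Zwick's theorem \cite{Z}, this decides for which parameters the dimension is the
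classical one. Matrices with generic weights on a pattern without large all-ones
submatrices were used in \cite{KR}, and again by Shitov \cite{Sh2}, to separate the
tropical and Kapranov ranks.

There is an elementary upper bound on the dimension. A set of coordinates that is
linearly independent on a cone of $T^r_{n,n}$ cannot contain a full
$(r+1)\times(r+1)$-submatrix, so the dimension is $O(n^{2-1/(r+1)})$ by \cite{KST}.
Theorem \ref{thm:main} replaces $r+1$ by $\lceil r/2\rceil$ in this exponent. The
sampling step in Proposition \ref{prop:dyadic} follows the method of Clarkson and
Shor \cite{CS}. For Zarankiewicz's problem we refer to the survey \cite{FS}.

Alon, Moran and Yehudayoff \cite{AMY} used Forster's method to show that the sign
rank of $\PG(r-1,q)$ is at least $q^{(r-2)/2}$. If $Z$ fits $M$ and has rank
$\kappa$, then subtracting a small constant from $(|Z_{xH}|^2)$ gives a real matrix
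of rank at most $\kappa^2+1$ whose signs record incidence. Their result therefore
already implies that $\kappa$ is unbounded. Theorem \ref{thm:pg} doubles the
exponent obtained in this way and shows that the new exponent is the right one.

\medskip

The following questions remain open.

\begin{enumerate}
\item Does $\dim T^7_{n,n}$ have order $n^{7/4}$? A cone of this dimension need not
be of the kind built in Section 2, so it might exist even if $z(n,n;4,4)$ is smaller.

\item Is $\dim T^5_{n,n}=(1+o(1))\,n^{5/3}$? What is the leading constant for
$T^4_{n,n}$?

\item Suppose that $n=q^2+q+1$ and that a projective plane of order $q$ exists. As in
Example \ref{ex:fano}, it gives a cone of dimension $(q+3)n-1$. Is this exactly the
dimension of $T^3_{n,n}$?

\item Is the logarithm of the number of zero-one matrices in $T^r_{n,n}$ at most
$n^{2-1/\lceil r/2\rceil+o(1)}$?

\item Can the factor $e$ be removed from Theorem \ref{thm:pg}? Does the lower bound
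hold when $\CC$ is replaced by a field of positive characteristic different from $p$?
\end{enumerate}

\end{document}
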